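\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\MH}{\mathcal M_{\mathsf H}}
\newcommand{\MdR}{\mathcal M_{\mathrm{dR}}}
\newcommand{\MHod}{\mathcal M_{\mathrm{Hod}}}
\newcommand{\VHS}{\mathsf{VHS}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\git}{/\!\!/}
\newcommand{\eps}{\epsilon}
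\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{Upward and downward conformal limits of all polystable Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the conformal limits of a polystable Higgs bundle on a compact Riemann surface $X$ exist. The upward limit exists if and only if the Higgs field is nilpotent, and the limit at zero always exists. No hypothesis is made on the limiting variation of Hodge structure. The limit at zero is a bijection from the Higgs bundle moduli space to the de Rham moduli space, biholomorphic on every fiber of the Bia{\l}ynicki-Birula stratification. The upward limit identifies the whole nilpotent cone of $X$ with the zero velocity locus of $\bar X$. The main tool is that, after a base change, harmonic metrics can be chosen real analytically along any holomorphic arc in the moduli space.
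\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus at least two. Let $\MH$ and $\MdR$ be the moduli spaces of polystable Higgs bundles of rank $n$ and degree zero, and of completely reducible flat connections of rank $n$. The nonabelian Hodge correspondence identifies them by means of harmonic metrics. Both are fibers of the moduli space $\MHod\to\C$ of $\lambda$-connections, which carries a $\C^*$-action extending the scaling of the Higgs field. The fixed points are the complex variations of Hodge structure ($\VHS$). For a fixed point $p$, let $W^0(p)\subset\MH$ and $W^1(p)\subset\MdR$ be the sets of points $q$ with $\lim_{t\to0}t\cdot q=p$, and let $W^\infty(p)\subset\MH$ be the set of points with $\lim_{t\to\infty}t\cdot q=p$. These three families of sets partition $\MH$, $\MdR$ \cite{S10} and the nilpotent cone $\NC$, respectively.

Conformal limits give another way of passing from Higgs bundles to flat connections. Let $(\bp_E,\Phi)$ be polystable, and let $h_R$ be a harmonic metric for $(\bp_E,R\Phi)$, $R>0$. For $\hbar\in\C^*$ the connections
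\begin{equation}\label{family}
D_{R,\hbar}=\bp_E+\p_E^{h_R}+\hbar^{-1}\Phi+\hbar R^2\Phi^{*_{h_R}}
\end{equation}
are flat. Their limit as $R\to0$ is the \emph{conformal limit} $\CL_{\hbar,0}$, and their limit as $R\to\infty$ is the \emph{upward conformal limit} $\CL_{\hbar,\infty}$.

Gaiotto \cite{Ga} conjectured that $\CL_{\hbar,0}$ sends the Hitchin section to opers, and this was proved in \cite{DFK}. Collier and Wentworth \cite{CW} showed that $\CL_{\hbar,0}$ exists on $W^0(p)$ when $p$ is stable, and maps it biholomorphically onto $W^1(p)$. Alonso-Garcia \cite{AG} introduced the upward limit and proved that it exists on $W^\infty(p)$, again for stable $p$, leaving the polystable case open. At a strictly polystable $p$ the linearized Hitchin equation has a kernel, so these arguments do not apply. The best result known to us there is due to Kwong \cite{Kw}. It gives $\CL_{\hbar,0}$ on a sublocus of $W^0(p)$, provided that $p$ has zero Higgs field or an abelian automorphism group.

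Our main result settles the existence question at both ends.

\begin{Theorem}\label{A}
Let $(\bp_E,\Phi)$ be a polystable Higgs bundle and let $\hbar\in\C^*$.
\begin{enumerate}
\item If $\Phi$ is nilpotent, then $D_{R,\hbar}$ converges in $C^\infty$ as $R\to\infty$. If $\Phi$ is not nilpotent, then $[D_{R,\hbar}]$ leaves every compact subset of $\MdR$ as $R\to\infty$.
\item For every $\Phi$, the connections $D_{R,\hbar}$ converge in $C^\infty$ as $R\to0$.
\end{enumerate}
The convergence requires no gauge transformation, and the limits are completely reducible. Moreover, for some integer $N\ge1$, near the limit $D_{R,\hbar}$ is a power series in $R^{-2/N}$, respectively $R^{2/N}$, which converges in each $C^k$ norm.
\end{Theorem}

The limit is computed in Corollary \ref{formula}. In every rank $n\geq3$ there are stable nilpotent Higgs bundles that flow up to a strictly polystable point (Example \ref{ex}), and fractional powers of $R^2$ do occur (Remark \ref{rate}).

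Both limits are now defined on their largest possible domains, and we can describe their images.

\begin{Theorem}\label{B}
The map $\CL_{\hbar,0}:\MH\to\MdR$ is a bijection. For every fixed point $p$, it maps $W^0(p)$ biholomorphically onto $W^1(p)$, both taken with their reduced structures.
\end{Theorem}

A fixed point $p$ on $X$ determines a fixed point $\bar p$ on the conjugate surface $\bar X$. For $\nu>0$, let $W^{0,\nu}(p)$ and $W^{\infty,\nu}(p)$ consist of the points whose orbits approach $p$ to order at least $\nu$ (Definition \ref{order}). Put $\mathcal L(p)=\bigcup_{\nu>1}W^{0,\nu}(p)$. For stable $p$ this is the fiber over $p$ of the zero velocity Lagrangian of Gothen, Oliveira and Pereira \cite{GOP}, and the identity below is the one in \cite{AG}.

\begin{Theorem}\label{C}
The map $\CL_{\hbar,\infty}:\NC\to\MdR$ is injective. For every fixed point $p$ and every $\nu>0$,
\[
\CL^X_{\hbar,\infty}\big(W^{\infty,\nu}(p)\big)=\CL^{\bar X}_{\hbar^{-1},0}\big(W^{0,\nu+1}(\bar p)\big).
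\]
Hence $(\CL^{\bar X}_{\hbar^{-1},0})^{-1}\circ\CL^X_{\hbar,\infty}$ is a bijection from the nilpotent cone of $X$ onto the zero velocity locus $\bigcup_p\mathcal L(\bar p)$ of $\bar X$.
\end{Theorem}

The convergence at both ends comes from the following statement, in which the $\C^*$-action plays no role.

\begin{Theorem}\label{D}
Let $c:(\C,0)\to\MH$ be a holomorphic germ. There are an integer $N\geq1$, a holomorphic family of polystable Higgs bundles $D''_\tau$ with $[D''_\tau]=c(\tau^N)$, and harmonic metrics $h_\tau$ for $D''_\tau$ that are real analytic in $\tau$ on a neighborhood of $0$.
\end{Theorem}

The family has to be chosen with care: Azam and Rayan \cite{AR} give real analytic polystable families with no continuous harmonic metric. Our proof first reduces Hitchin's equation to a finite dimensional problem, in the spirit of \cite{BS,Fa,Kw}. It then alternates rescalings with passages to Luna slices \cite{Lu}, so that the stabilizer shrinks at each step. This pattern is borrowed from Kirwan's desingularization \cite{Ki} and from the lifting of curves over invariants \cite{LMR}. The new point is that a real analytic K\"ahler potential can be carried through every step.

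\begin{Remark}
We work with the group $\mathsf{GL}(n,\C)$. The limits commute with taking determinants and are injective in rank one, so Theorems \ref{A}--\ref{C} restrict to $\mathsf{SL}(n,\C)$, the setting of \cite{AG,CW}. Theorem \ref{A} also holds for every complex semisimple group (Corollary \ref{G}).
\end{Remark}

Section \ref{S2} fixes notation and states the standard facts that we use. Section \ref{S3} studies the positive and negative slices at a polystable fixed point. Theorem \ref{D} is proved in Section \ref{S4}, and Theorems \ref{A}--\ref{C} in Section \ref{S5}.

\section{Background}\label{S2}

Fix a K\"ahler form on $X$ and a smooth bundle $E$ of rank $n$ and degree zero. A family of sections is called holomorphic, or real analytic, near a parameter value if it is so with values in $C^k$ for every $k$, on a neighborhood that may depend on $k$.

\subsection{Higgs bundles and harmonic metrics}
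A \emph{pair} is an operator $D''=\bp_E+\Phi$ with $\Phi\in\Omega^{1,0}(\End E)$. It is a Higgs bundle if $(D'')^2=0$. Gauge transformations act by $g\cdot D''=gD''g^{-1}$. For a hermitian metric $h$, put
\[
D'_h=\p^h_E+\Phi^{*_h},\qquad \mu(D'',h)=i\Lambda(D''D'_h+D'_hD'')=i\Lambda\big(F_h+[\Phi,\Phi^{*_h}]\big).
\]
The metric is \emph{harmonic} if $\mu(D'',h)=0$. A Higgs bundle has a harmonic metric if and only if it is polystable \cite{Hi,S88}. The operator $D'_h$ does not depend on the choice of harmonic metric, and for a stable Higgs bundle this metric is unique up to a constant factor.

Let $D_0''=\bp_0+\Phi_0$ be polystable with harmonic metric $h_0$. Write $D_0'=\p_0+\Phi_0^*$ and $D_0=D_0'+D_0''$. Adjoints and $L^2$ products refer to $h_0$, and $h_0H$ denotes the metric $h_0(H\cdot,\cdot)$. For $u=\beta+\varphi\in\Omega^{0,1}(\End E)\oplus\Omega^{1,0}(\End E)$, set $u^\dagger=\varphi^*-\beta^*$. Then
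\begin{equation}\label{change}
(D_0''+u)'_{h_0H}=H^{-1}\circ(D_0'+u^\dagger)\circ H,
\end{equation}
and $D_0'u=0$ if and only if $D_0''u^\dagger=0$.

The operators $D_0'$ and $D_0''$ anticommute and have square zero. On $1$-forms they satisfy the K\"ahler identities $(D_0'')^*=-i\Lambda D_0'$ and $(D_0')^*=i\Lambda D_0''$ \cite{S92}. On sections, the Laplacian $\Delta=i\Lambda D_0''D_0'=-i\Lambda D_0'D_0''$ therefore has kernel $\ker D_0'=\ker D_0''=\ker D_0$. We call the elements of this kernel \emph{parallel}. The automorphism group of $D_0''$ is a product of general linear groups. Its Lie algebra consists of the parallel endomorphisms, and its unitary elements form a maximal compact subgroup.

By \cite{Ni,S94}, $\MH$ is the good quotient of a variety $Q$ by a connected reductive group. The variety $Q$ carries a family of semistable Higgs bundles, and its closed orbits correspond to the polystable ones. The points of $\MH$ are $S$-equivalence classes, and the Hitchin map is proper. The space $\MdR$ is homeomorphic to the character variety of $\pi_1(X)$, and a flat connection has the same class as its semisimplification.

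\subsection{Fixed points and gradings}

\begin{Definition}
A \emph{graded $\VHS$} is a triple $(D_0'',h_0,Y)$. Here $D_0''$ is a polystable Higgs bundle, $h_0$ is a harmonic metric, and $Y$ is a hermitian endomorphism with rational eigenvalues such that $\bp_0Y=0$ and $[Y,\Phi_0]=-\Phi_0$.
\end{Definition}

The grading $Y$ may be shifted independently on the stable summands of $D_0''$. Choosing these shifts is part of the problem.

Tensor constructions on graded $\VHS$ are again graded $\VHS$. An $(i,j)$-form with values in the $a$-eigenbundle of $Y$ is said to have \emph{weight} $a+i$. Weights add under products. The operators $D_0''$ and $\Delta$ preserve weights, and $D_0'$ raises them by one. We write $u=\sum_wu_w$ for the weight decomposition of $u\in\Omega^1(\End E)$. The \emph{weights of $u$} are the $w$ with $u_w\ne0$.

Put $\nabla^\lambda=D_0''+\lambda D_0'$. The $\C^*$-action multiplies the $(1,0)$-part of a $\lambda$-connection by $t$. For any choice of $\log t$,
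\begin{equation}\label{scale}
t^Y\cdot\big(t\cdot(\nabla^\lambda+u)\big)=\nabla^{t\lambda}+\sum_wt^wu_w .
\end{equation}

\begin{Definition}\label{order}
Let $\nu>0$. The set $W^{0,\nu}(p)$, respectively $W^{\infty,\nu}(p)$, consists of the classes of polystable Higgs bundles $D_0''+u$, where $(D_0'',h_0,Y)$ is any graded $\VHS$ with $[D_0'']=p$ and all weights of $u$ are $\ge\nu$, respectively $\le-\nu$.
\end{Definition}

By \eqref{scale}, these are $\C^*$-invariant subsets of $W^0(p)$ and $W^\infty(p)$. For stable $p$ the weights are integers, and $W^{0,j+1}(p)$ and $W^{\infty,j}(p)$ are the filtrations considered in \cite{AG}.

\subsection{Quotients by reductive groups}
Let $G$ be a connected reductive group with maximal compact subgroup $K$. Let $V$ be a finite dimensional representation with a $K$-invariant hermitian norm, and let $\pi:V\to V\git G$ be the quotient map. A vector $v$ is \emph{minimal} if $\langle\xi v,v\rangle=0$ for all $\xi\in\fg$. We use two classical facts.
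\begin{itemize}
\item[(KN)] An orbit is closed if and only if it contains a minimal vector. The stabilizer of a minimal vector is the complexification of its stabilizer in $K$. The restriction of $\pi$ to the set of minimal vectors is proper and surjective \cite{KN}.
\item[(HM)] For each $v$ there is $\xi\in i\fk$ such that $\lim_{t\to-\infty}e^{t\xi}v$ exists and lies in the unique closed orbit of $\overline{Gv}$ \cite{Bi}. In particular $|e^{t\xi}v|\le|v|$ for $t\le0$.
\end{itemize}
The next lemma is an analytic form of \cite[Lemma 5.3]{Mu}.

\begin{Lemma}\label{lift}
Let $Z$ be an affine $G$-variety, $c:(\C,0)\to Z\git G$ a holomorphic germ, and $z$ a point of the closed orbit over $c(0)$. There are $N\geq1$ and a holomorphic germ $\gamma:(\C,0)\to(Z,z)$ with $\pi(\gamma(\tau))=c(\tau^N)$.
\end{Lemma}

\begin{proof}
Embed $Z$ equivariantly in a representation. By (KN), a subsequence of minimal vectors over the points $c(1/k)$ converges to a point of $Gz$. After translating by an element of $G$, the limit is $z$. So in the analytic set $\{(v,\tau)\in Z\times\C:\pi(v)=c(\tau)\}$, the point $(z,0)$ lies in the closure of $\{\tau\ne0\}$. The complex curve selection lemma gives an arc through $(z,0)$ on which $\tau$ is not constant. Reparametrize it so that $\tau$ is a power of the parameter.
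\end{proof}

\section{The slices at a polystable $\VHS$}\label{S3}

Fix a graded $\VHS$. Its \emph{Hodge slice} is
\[
S=\{u\in\Omega^1(\End E): D_0'u=0,\ D_0''u+u\wedge u=0\}.
\]
Since $(\nabla^\lambda+u)^2=D_0''u+\lambda D_0'u+u\wedge u$, each $u\in S$ defines both a Higgs bundle $D_0''+u$ and a flat connection $D_0+u$.

\begin{Definition}
Let $\eps=\pm1$. A \emph{normal form of sign $\eps$} is a graded $\VHS$ together with an element $u\in S$ all of whose weights satisfy $\eps w>0$.
\end{Definition}

The Higgs bundle of a normal form is semistable, by \eqref{scale} and the openness of semistability. If $\eps=-1$, its Higgs field strictly lowers the eigenvalues of $Y$ and so is nilpotent.

The first lemma adapts the recursive gauge fixing of \cite{CW,AG}, which turns out not to need stability.

\begin{Lemma}\label{gauge}
Let $\lambda\in\{0,1\}$ and $\nu>0$. Suppose that $(\nabla^\lambda+u)^2=0$ and that all weights of $u$ satisfy $\eps w\ge\nu$. Then $\nabla^\lambda+u$ is gauge equivalent to $\nabla^\lambda+\hat u$, where $\hat u\in S$ satisfies the same bound.
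\end{Lemma}

\begin{proof}
If $D_0'u=0$, then $u\in S$. Otherwise choose $w$ with $D_0'u_w\ne0$ and $\eps w$ minimal. The section $(D_0'')^*u_w$ is orthogonal to $\ker\Delta$, so it equals $\Delta f$ for some $f$ of weight $w$. This means that $D_0'D_0''f=D_0'u_w$. We have $e^f\cdot(\nabla^\lambda+u)=\nabla^\lambda+\hat u$ with
\[
\hat u=u-D_0''f-\lambda D_0'f+r,\qquad r=\sum_{k\ge1}(\ad f)^k\Big(\frac{u}{k!}-\frac{\nabla^\lambda f}{(k+1)!}\Big).
\]
The sum is finite. Each weight of $r$ has the form $kw+w'$ with $w'$ a weight of $u$, or, if $\lambda=1$, the form $(k+1)w+1$.

We claim that $\lambda D_0'f$ satisfies the weight bound, and that every weight $w''$ of $r$ has $\eps w''>\eps w$. This is clear unless $\lambda=1$ and $\eps=-1$. In that case flatness gives $0\neq D_0'u_w=-(D_0''u+u\wedge u)_{w+1}$. Hence $w+1\le-\nu$, and so $(k+1)w+1<w$. This proves the claim.

It follows that $\hat u$ satisfies the weight bound and that $D_0'\hat u_{w'}=0$ whenever $\eps w'\le\eps w$. There are finitely many weights, so the procedure terminates.
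\end{proof}

A statement similar to the next one, for small deformations of polystable vector bundles, appears in \cite{BS}.

\begin{Lemma}\label{hom}
Let $u$ and $\hat u$ be normal forms of the same sign, on bundles $E$ and $\hat E$. For a smooth map $f:E\to\hat E$ the following are equivalent:
\begin{enumerate}
\item $f$ is a morphism of the Higgs bundles;
\item $f$ is a morphism of the flat connections;
\item $f$ is parallel and $\hat uf=fu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Clearly (3) implies (1) and (2). Conversely, suppose that $\nabla^\lambda f+\hat uf-fu=0$ with $\lambda\in\{0,1\}$. Applying $D_0'$ gives
\[
D_0'D_0''f=\hat u\wedge D_0'f+D_0'f\wedge u .
\]
If $D_0'f\ne0$, choose $w$ with $D_0'f_w\ne0$ and $\eps w$ minimal. The right side has no component of weight $w+1$, so $\Delta f_w=0$. This is a contradiction. Thus $f$ is parallel, and (3) follows.
\end{proof}

\begin{Lemma}\label{sub}
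Let $u$ be a normal form and $F\subset E$ a subbundle of degree zero. Then $F$ is invariant under $D_0''+u$ if and only if it is invariant under $D_0+u$, if and only if it is invariant under both $D_0$ and $u$. Consequently $D_0''+u$ is stable, respectively polystable, if and only if $D_0+u$ is irreducible, respectively completely reducible.
\end{Lemma}

\begin{proof}
Let $k$ be the rank of $F$. Invariance of $F$ is equivalent to invariance of the line $L=\det F\subset\Lambda^kE$, and $\Lambda^kE$ inherits a normal form of the same sign. So we may assume that $F=L$ has rank one.

Suppose that $L$ is invariant under $\nabla^\lambda+u$ for one value $\lambda\in\{0,1\}$. By Hodge theory in rank one, the induced operator on $L$ is $\nabla_L^\lambda+\alpha$. Here $\nabla_L^\lambda$ comes from a unitary flat connection, which we regard as a graded $\VHS$ with $Y=0$, and $\alpha$ is a harmonic $1$-form. If $\lambda=0$, then $\alpha$ has type $(1,0)$. If $\lambda=1$, we may give $\alpha$ either pure type, by adding an imaginary harmonic form to the unitary connection. Let $f:L\to E$ be the inclusion.

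If $\eps=1$, take $\alpha$ of type $(1,0)$. It has weight one, so it is a normal form on $L$. If $\eps=-1$, we claim that $\alpha=0$. For $\lambda=0$ this holds because the Higgs field is nilpotent. For $\lambda=1$, take $\alpha$ of type $(0,1)$, hence of weight zero, and let $w$ be the largest weight of $f$. The component of weight $w+1$ of
\[
D_0f+uf-\alpha f=0
\]
shows that $f_w$ is parallel. The component of weight $w$ then reads $\alpha f_w=D_0'f_{w-1}$. The left side is $D_0''$-closed, so it is orthogonal to the image of $D_0'$. Hence $\alpha=0$.

In all cases Lemma \ref{hom} applies to $f$, and shows that $L$ is invariant in all three senses. Conversely, invariance under $D_0$ and $u$ implies invariance under $D_0+u$. The last assertion follows because $D_0''+u$ is semistable and flat subbundles have degree zero.
\end{proof}

\begin{Example}\label{ex}
Let $U$ be a unitary flat bundle and $E=K_X^{1/2}\oplus U\oplus K_X^{-1/2}$. Let $\Phi_0$ be the tautological map $K_X^{1/2}\to K_X^{-1/2}\otimes K_X$, and let $Y=\mathrm{diag}(\frac12,0,-\frac12)$. Choose harmonic $(0,1)$-forms $a$ and $b$ with values in $\Hom(K_X^{1/2},U)$ and $\Hom(U,K_X^{-1/2})$. Then $u=a+b$ is a normal form of weight $-\frac12$.

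If $U$ is stable of rank $n-2$, then $a$ and $b$ can be taken nonzero by Riemann--Roch. In that case $D_0''+u$ is stable by Lemma \ref{sub}. It is nilpotent, and it flows up to the strictly polystable point $[D_0'']$. The same holds for $U=\mathcal O^m$ with $m\le\deg K_X$, if $a$ and $b$ each have linearly independent components. For $m\ge2$ the limit then has nonzero Higgs field and a nonabelian automorphism group.
\end{Example}

\section{Harmonic metrics along an arc in $\MH$}\label{S4}

We prove Theorem \ref{D} by first solving a finite dimensional model and then reducing Hitchin's equation to it.

\subsection{The finite dimensional problem}
Let $G$ be a connected reductive group with maximal compact subgroup $K$, and let $V$ be a finite dimensional representation.

\begin{Definition}
A \emph{potential} is a real analytic germ $\rho:(V\times\C,0)\to\R$ that is $K$-invariant in the first variable, and whose Levi form in that variable is positive definite at the origin. A vector $v$ is \emph{balanced} for $\rho(\cdot,\tau)$ if the differential of $\rho(\cdot,\tau)$ at $v$ vanishes on $\fg v$.
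\end{Definition}

\begin{Proposition}\label{finite}
Let $\rho$ be a potential and $\gamma:(\C,0)\to(V,0)$ a holomorphic germ. There are $N\ge1$, a holomorphic germ $y:(\C,0)\to(V,0)$ and a real analytic germ $b:(\C,0)\to(G,1)$ such that
\[
\pi(y(\tau))=\pi(\gamma(\tau^N)),\qquad b(\tau)y(\tau)\text{ is balanced for }\rho(\cdot,\tau^N).
\]
\end{Proposition}

\begin{proof}
We use induction on $\dim G$. We are free to replace $\tau$ by a power of itself in both $\rho$ and $\gamma$.

\emph{Step 1: reductions.} Write $V=V^G\oplus V'$ and $\gamma=\gamma_0+\gamma'$. It suffices to treat $\gamma'$ and the potential $\rho(\gamma_0(\tau)+v',\tau)$ on $V'$. So we assume that $V^G=0$. If $\pi\circ\gamma$ is constant, take $y=0$ and $b=1$. This covers the case of trivial $G$. From now on $\pi\circ\gamma$ is not constant.

Expand $\rho=\sum\rho_{ij}(v,\tau)$, where $\rho_{ij}$ has bidegree $(i,j)$ in $(v,\bar v)$. The terms with $i=0$ or $j=0$ are $K$-invariant and antiholomorphic or holomorphic in $v$. They are therefore $G$-invariant. Discarding them does not change the balanced vectors, so we do so. Give $V$ the norm $|v|^2=\rho_{11}(v,0)$.

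\emph{Step 2: rescaling.} Let $P_l$ be homogeneous generators of $\C[V]^G$, of degrees $d_l>0$. Put
\[
a=\min_l\ \mathrm{ord}_0(P_l\circ\gamma)/d_l>0 .
\]
After a base change $a$ is an integer. The map $\tau\mapsto\pi(\tau^{-a}\gamma(\tau))$ extends holomorphically to $0$, with value different from $\pi(0)$. Let $v_1\ne0$ be a minimal vector over this value. After a further base change, which multiplies $a$ accordingly, Lemma \ref{lift} gives a holomorphic germ $\gamma_1$ with
\[
\gamma_1(0)=v_1,\qquad \pi(\tau^a\gamma_1(\tau))=\pi(\gamma(\tau)).
\]
Since only terms with $i,j\ge1$ remain, the function
\[
\tilde\rho(v,\tau)=|\tau|^{-2a}\rho(\tau^av,\tau)=\sum_{i,j\ge1}\tau^{a(i-1)}\bar\tau^{a(j-1)}\rho_{ij}(v,\tau)
\]
is real analytic near $V\times\{0\}$, and $\tilde\rho(v,0)=|v|^2$.

\emph{Step 3: the slice at $v_1$.} Let $G_1$ be the identity component of the stabilizer of $v_1$. By (KN) it is reductive, with maximal compact subgroup $K_1=K\cap G_1$. Also $\dim G_1<\dim G$, because $V^G=0$. Choose a $K_1$-invariant splitting $\fk=\fk_1\oplus\fm$, and let $V_1=(\fg v_1)^\perp$. The map $(m,x)\mapsto e^m(v_1+x)$ from $\fm_\C\times V_1$ to $V$ is a local biholomorphism at $0$. Hence $\gamma_1(\tau)=e^{m(\tau)}(v_1+x(\tau))$, with $m$ and $x$ holomorphic and vanishing at $0$.

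For $s\in i\fm$ and $x\in V_1$, put $F(s,x,\tau)=\tilde\rho(e^s(v_1+x),\tau)$. Since $\langle sv_1,v_1\rangle=\langle sv_1,x\rangle=0$, we have
\[
F(s,x,0)=|v_1+x|^2+2|sv_1|^2+O\big((|s|+|x|)^3\big).
\]
The form $|sv_1|^2$ is positive definite on $i\fm$. By the analytic implicit function theorem, $F(\cdot,x,\tau)$ has a unique small critical point $s(x,\tau)$. It is real analytic and $K_1$-equivariant, and $s(x,0)=O(|x|^2)$. Set
\[
\rho_1(x,\tau)=F(s(x,\tau),x,\tau).
\]
Then $\rho_1(x,0)=|v_1+x|^2+O(|x|^3)$, so $\rho_1$ is a potential for the action of $G_1$ on $V_1$.

Suppose that $(x,\tau)$ is small and that $x$ is balanced for $\rho_1(\cdot,\tau)$. The map $(k,s,\eta)\mapsto ke^se^\eta$ from $K\times i\fm\times i\fk_1$ to $G$ is a local diffeomorphism at $(1,s(x,\tau),0)$. It pulls back the function $g\mapsto\tilde\rho(g(v_1+x),\tau)$ to $F(s,e^\eta x,\tau)$, which is critical at that point. Therefore $\tau^ae^{s(x,\tau)}(v_1+x)$ is balanced for $\rho(\cdot,\tau)$.

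\emph{Step 4: induction.} Apply the induction hypothesis to $\rho_1$ and $x(\tau)$, obtaining $N$, $y_1$ and $b_1$. Define
\[
y(\tau)=\tau^{aN}(v_1+y_1(\tau)),\qquad b(\tau)=\exp\big(s(b_1(\tau)y_1(\tau),\tau^N)\big)\,b_1(\tau).
\]
By Step 3, $b(\tau)y(\tau)$ is balanced for $\rho(\cdot,\tau^N)$. A $G$-invariant polynomial restricts to a $G_1$-invariant polynomial on $v_1+V_1$. So $\pi(v_1+y_1(\tau))=\pi(\gamma_1(\tau^N))$, and homogeneity gives $\pi(y(\tau))=\pi(\gamma(\tau^N))$.
\end{proof}

\subsection{Reduction of Hitchin's equation}\label{red}
Let $D_0''$ be polystable, with harmonic metric $h_0$ and automorphism group $G$. Let $V=\ker D_0'\cap\ker D_0''\subset\Omega^1(\End E)$, on which $G$ acts by conjugation. Let $\Gamma$ be the Green operator on $2$-forms. The Kuranishi map
\[
\kappa(u)=u+(D_0'')^*\Gamma(u\wedge u)
\]
is a $K$-equivariant local biholomorphism at $0$ in H\"older spaces. For $x$ in a small ball $B\subset V$, put $u(x)=\kappa^{-1}(x)$. Then $u(x)$ is smooth, $u(x)=x+O(|x|^2)$, and $D_0'u(x)=0$. The map $\kappa$ sends $S$ into $V$, so every small element of $S$ has the form $u(x)$. Moreover,
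\begin{equation}\label{equiv}
u(gx)=gu(x)g^{-1}\qquad\text{whenever } g\in G \text{ and } x,gx\in B.
\end{equation}
Indeed, write $g=ke^\xi$ with $\xi\in i\fk$. The function $t\mapsto|e^{t\xi}x|^2$ is convex, so $e^{z\xi}x\in B$ for $0\le\mathrm{Re}\,z\le1$. The identity holds for imaginary $z$ and continues analytically.

\begin{Lemma}\label{potential}
There are a potential $\rho$ on $V$, independent of $\tau$, and a real analytic family of hermitian endomorphisms $H(x)$ with $H(0)=1$, such that the following holds. If $x$ is small and balanced, then $\mu(D_0''+u(x),h_0H(x))=0$ and the orbit $Gx$ is closed.
\end{Lemma}

\begin{proof}
Abbreviate $\mu(u,H)=\mu(D_0''+u,h_0H)$. The endomorphism $\mu(u,H)H^{-1}$ is $h_0$-hermitian. Define $\mathcal F(u,H)$ by
\begin{equation}\label{don}
\mathcal F(u,1)=\|u\|^2,\qquad d_H\mathcal F(\dot H)=\int_X\tr\big(\dot H\,\mu(u,H)H^{-1}\big).
\end{equation}
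Up to a term independent of $H$, this is Donaldson's functional \cite{Do} for $\bp_0+\beta$ plus $\|\Phi_0+\varphi\|^2_{h_0H}$. In particular it exists whether or not the Higgs field is holomorphic. Integrating \eqref{don} along the segment from $1$ to $H$ shows that $\mathcal F$ is real analytic near $(0,1)$ in $C^{1,\alpha}\times C^{2,\alpha}$. We claim that
\begin{equation}\label{cocycle}
\mathcal F(gug^{-1},H)=\mathcal F(u,g^*Hg)\qquad\text{for }g\in G.
\end{equation}
Both sides have the same differential in $H$, so we may take $H=1$. By polar decomposition we may also take $g=e^\xi$ with $\xi\in i\fk$. We have $\mu(u,1)=i\Lambda(D_0'u+D_0''u^\dagger+[u,u^\dagger])$, and $\xi$ is parallel. Hence $\int_X\tr(\xi\mu(u,1))=\langle[\xi,u],u\rangle$. With $u_t=e^{t\xi}ue^{-t\xi}$ this gives
\[
\frac{d}{dt}\mathcal F(u,e^{2t\xi})=2\int_X\tr(\xi\mu(u_t,1))=\frac{d}{dt}\|u_t\|^2,
\]
which proves \eqref{cocycle}.

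Now consider the equation
\[
\mu(u(x),1+s)(1+s)^{-1}\in\fg,\qquad s=s^*,\quad s\perp\fg .
\]
Modulo $\fg$, its linearization in $s$ at the origin is $\Delta$, which is invertible on $\fg^\perp$. The analytic implicit function theorem gives a unique small solution $s(x)$. It is real analytic and $K$-equivariant, and it is smooth on $X$ by elliptic regularity. Since $D_0'u(x)=0$, we have $\mu(u(x),1)=O(|x|^2)$, and so $s(x)=O(|x|^2)$. Put $H(x)=1+s(x)$ and $\rho(x)=\mathcal F(u(x),H(x))$. Then $\rho$ is $K$-invariant and $\rho(x)=\|x\|^2+O(|x|^3)$. Thus $\rho$ is a potential.

Let $x$ be balanced. Write $H=H(x)$ and $\eta=\mu(u(x),H)H^{-1}\in i\fk$. The variation of $s$ is orthogonal to $\fg$, so by \eqref{don} it does not contribute to $d\rho$. Using \eqref{equiv} and \eqref{cocycle}, we obtain
\[
0=d\rho_x(\eta x)=\frac{d}{dt}\Big|_{t=0}\mathcal F\big(u(x),e^{t\eta}He^{t\eta}\big)=2\int_X\tr(\eta H\eta).
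\]
Hence $\eta=0$.

Finally, suppose that $Gx$ is not closed, and take $\xi$ as in (HM), so that $\xi x\neq0$. For $t\le0$ the vector $e^{t\xi}x$ stays in a ball on which $\rho$ is strictly plurisubharmonic. By $K$-invariance, $t\mapsto\rho(e^{t\xi}x)$ is strictly convex on $(-\infty,0]$. It is also bounded, so its derivative at $0$ is positive. This contradicts the assumption that $x$ is balanced.
\end{proof}

\begin{Lemma}\label{Seq}
Let $x,y\in B$ with $\pi(x)=\pi(y)$, $u(x)\in S$ and $Gy$ closed. If $B$ is small enough, then $u(y)\in S$, and $\nabla^\lambda+u(x)$ is $S$-equivalent to $\nabla^\lambda+u(y)$ for every $\lambda$.
\end{Lemma}

\begin{proof}
By (HM) there is $\xi\in i\fk$ with $y'=\lim_{t\to-\infty}e^{t\xi}x\in Gy\cap B$. By \eqref{equiv}, $u(y')=\lim e^{t\xi}u(x)e^{-t\xi}$, and $u(y)$ is conjugate to $u(y')$ under $G$. In particular both lie in $S$. The eigenbundles of $\xi$ are $D_0$-invariant, so they have degree zero. With respect to them $u(x)$ is block triangular, with diagonal part $u(y')$. Thus $\nabla^\lambda+u(y')$ is the graded object of a filtration of $\nabla^\lambda+u(x)$ by invariant subbundles of degree zero. These $\lambda$-connections are semistable when $B$ is small, so they are $S$-equivalent.
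\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Apply Lemma \ref{lift} to the preimage in $Q$ of an affine neighborhood of $c(0)$. After a base change, $c$ is induced by a holomorphic family of semistable Higgs bundles whose central member $D_0''$ is polystable. Patching local holomorphic frames with a partition of unity on $X$, we write this family as $D_0''+v(\tau)$, with $v$ holomorphic and $v(0)=0$.

The equation $(D_0'')^*\big(e^f\cdot(D_0''+v(\tau))-D_0''\big)=0$, for $f\perp\fg$, has linearization $-\Delta$. So it has a solution $f(\tau)$ holomorphic in $\tau$. After this gauge transformation $v(\tau)\in S$. Hence $v(\tau)=u(\gamma(\tau))$ for a holomorphic germ $\gamma:(\C,0)\to(V,0)$.

Apply Proposition \ref{finite} to $\gamma$ and the potential of Lemma \ref{potential}, and set
\[
D''_\tau=D_0''+u(y(\tau)),\qquad h_\tau=h_0\,b(\tau)^*H\big(b(\tau)y(\tau)\big)b(\tau).
\]
The first family is holomorphic and the second is real analytic. By Lemma \ref{potential} and \eqref{equiv}, $\mu(D''_\tau,h_\tau)=0$ and the orbit of $y(\tau)$ is closed. By Lemma \ref{Seq}, $D''_\tau$ is a Higgs bundle with class $c(\tau^N)$. It is polystable because it has a harmonic metric.
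\end{proof}

\section{Conformal limits}\label{S5}

\subsection{Existence of the limits}
We deduce the convergence in Theorem \ref{A} from an exact description of the harmonic metrics. The sign $\eps=1$ corresponds to $R\to0$, and $\eps=-1$ to $R\to\infty$.

\begin{Theorem}\label{structure}
Let $D''=\bp_E+\Phi$ be polystable. Let $\eps=1$, or let $\eps=-1$ and $\Phi$ be nilpotent. There are a graded $\VHS$ $(D_0'',h_0,Y)$ on $E$, an integer $N\geq1$ such that $NY$ has integer eigenvalues, and a holomorphic family of endomorphisms $T(r)$ with $T(0)=1$, with the following properties.
\begin{enumerate}
\item The form $u=D''-D_0''$ is a normal form of sign $\eps$.
\item For small $R^\eps$, the metric $h_R=h_0R^{2Y}T(R^{2\eps/N})$ is harmonic for $\bp_E+R\Phi$.
\item With $T=T(R^{2\eps/N})$,
\begin{equation}\label{Dprime}
D_R':=\p_E^{h_R}+R^2\Phi^{*_{h_R}}=T^{-1}\circ\Big(D_0'+\sum_wR^{2w}u_w^\dagger\Big)\circ T .
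\end{equation}
\end{enumerate}
\end{Theorem}

\begin{proof}
The statement is compatible with direct sums, so we assume that $D''$ is stable.

\emph{Step 1: an analytic family.} By properness of the Hitchin map, $\tau\mapsto[\bp_E+\tau^\eps\Phi]$ extends holomorphically to $\tau=0$. Theorem \ref{D} gives a holomorphic family $D''_\tau$, isomorphic to $\bp_E+\tau^{\eps N}\Phi$ for $\tau\ne0$, with harmonic metrics $h_0H(\tau,\bar\tau)$. Here $H(\tau,\sigma)$ is holomorphic, $H(0,0)=1$, and $H(\tau,\sigma)^*=H(\bar\sigma,\bar\tau)$. Fix $z_0\in X$, and rescale by a scalar function of $(\tau,\sigma)$ so that $\det H(\tau,\sigma)=1$ at $z_0$.

For $\tau\ne0$, the morphisms from $\bp_E+\tau^{\eps N}\Phi$ to $D''_\tau$ form a one-dimensional space. These spaces are the kernels of a holomorphic family of operators with injective symbol, so they form a holomorphic line bundle over the punctured disk. The condition $\det g(\tau)=1$ at $z_0$ selects an isomorphism $g(\tau)$ up to an $n$-th root of unity. After replacing $\tau$ by $\tau^n$ and $N$ by $nN$, the family $g(\tau)$ is single valued and holomorphic for $\tau\neq0$. Put
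\[
\tilde g(\tau)=H(\tau,0)g(\tau),\qquad \tilde H(\tau,\sigma)=H(0,\sigma)^{-1}H(\tau,\sigma)H(\tau,0)^{-1}.
\]
Then $\tilde H(\tau,0)=\tilde H(0,\sigma)=1$. The metric $h_0\,\tilde g(\tau)^*\tilde H(\tau,\bar\tau)\tilde g(\tau)=h_0\,g(\tau)^*H(\tau,\bar\tau)g(\tau)$ is harmonic for $\bp_E+\tau^{\eps N}\Phi$, and its determinant at $z_0$ is fixed. Hitchin's equation does not see the phase of $\tau^{\eps N}$. By uniqueness, this metric depends only on $|\tau|$.

\emph{Step 2: the grading.} For $|\zeta|=1$ put $U_\zeta(\tau)=\tilde g(\zeta\tau)\tilde g(\tau)^{-1}$. By Step 1, the identity
\begin{equation}\label{polar}
U_\zeta(\bar\sigma)^*\,\tilde H(\zeta\tau,\bar\zeta\sigma)\,U_\zeta(\tau)=\tilde H(\tau,\sigma)
\end{equation}
holds for $\sigma=\bar\tau\ne0$. So $U_\zeta(\tau)$ is bounded and extends holomorphically to $\tau=0$. Both sides of \eqref{polar} are now holomorphic in $(\tau,\sigma)$, so the identity holds for all small $(\tau,\sigma)$. Setting $\sigma=0$ gives $U_\zeta(0)^*U_\zeta(\tau)=1$. Thus $U_\zeta$ is unitary and independent of $\tau$.

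It follows that $\zeta\mapsto U_\zeta$ is a homomorphism, so $U_\zeta=\zeta^A$ for a hermitian endomorphism $A$ with integer eigenvalues. The holomorphic map $\tau^{-A}\tilde g(\tau)$ is rotation invariant, hence equal to a constant $g_0$. Both $A$ and $g_0$ are smooth, because $\tilde g(\tau)$ is $C^k$ for each $k$ once $\tau$ is small. Pulling back $D_0''$, $h_0$, $A$ and $\tilde H$ by $g_0$, we may assume that $\tilde g(\tau)=\tau^A$.

Put $Y=\eps A/N$ and $R=\tau^{\eps N}$ with $\tau>0$. Then
\[
R^Y\cdot(\bp_E+R\Phi)=H(\tau,0)\cdot D''_\tau\longrightarrow D_0''\qquad\text{as }\tau\to0 .
\]
Decompose $D''$ by $Y$-weight, with the differential part in weight zero. The left side multiplies the component of weight $w$ by $R^w$. So the component of weight zero is $D_0''$, and all other weights satisfy $\eps w>0$. In particular $(D_0'',h_0,Y)$ is a graded $\VHS$.

\emph{Step 3: the metric.} Write $\tilde H=\sum\tilde H_{ij}\tau^i\sigma^j$. By \eqref{polar}, $[A,\tilde H_{ij}]=(i-j)\tilde H_{ij}$. In particular $|i-j|$ is bounded on the nonzero terms. Therefore
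\[
\tau^{-A}\tilde H(\tau,\sigma)\tau^A=\sum_j\Big(\sum_i\tilde H_{ij}\Big)(\tau\sigma)^j=:T(\tau\sigma),
\]
where $T$ is holomorphic near $0$ and $T(0)=\sum_i\tilde H_{i0}=1$. For $\tau>0$ the harmonic metric of Step 1 is $h_0\tau^A\tilde H(\tau,\tau)\tau^A=h_0\tau^{2A}T(\tau^2)$. This proves (2).

Formula \eqref{Dprime} follows from \eqref{change} and the identities
\[
R^{-2Y}\beta_w^*R^{2Y}=R^{2w}\beta_w^*,\qquad R^2R^{-2Y}\varphi_w^*R^{2Y}=R^{2w}\varphi_w^*,\qquad R^2R^{-2Y}\Phi_0^*R^{2Y}=\Phi_0^*.
\]
In particular $D_R'\to D_0'$ as $R^\eps\to0$. Hitchin's equation says that $D''$ and $D_R'$ anticommute. In the limit this gives $D_0'u=0$. Since $D''$ is a Higgs bundle, $u\in S$, which proves (1).
\end{proof}

\begin{Corollary}\label{formula}
Let $\bp_E+\Phi=D_0''+u$ be polystable, where $u$ is any normal form of sign $\eps$. As $R^\eps\to0$, the connections $D_{R,\hbar}$ converge in $C^\infty$ to
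\[
\bp_E+\p_0+\hbar^{-1}\Phi+\hbar\Phi_0^*.
\]
This connection is completely reducible. For $\hbar=1$ it equals $D_0+u$.
\end{Corollary}

\begin{proof}
For the normal form of Theorem \ref{structure}, separate the two types in \eqref{Dprime}. Any other normal form of the same sign has the same $D_0''$, $D_0'$ and $u$, by Lemma \ref{hom} applied to the identity map. For $\hbar=1$, complete reducibility follows from Lemma \ref{sub}. The general case follows from
\begin{equation}\label{hbar}
D_{R,\hbar}(\bp_E,\Phi)=D_{|\hbar|R,1}(\bp_E,\hbar^{-1}\Phi).\qedhere
\end{equation}
\end{proof}

The right side of \eqref{Dprime} is a convergent power series in $R^{2\eps/N}$. So we have proved all of Theorem \ref{A} except the divergence statement.

\begin{Remark}\label{rate}
One cannot always take $N=1$. Let $w$ be the weight of $u$ closest to zero in Theorem \ref{structure}. By \eqref{Dprime},
\[
T(D_R'-D_0')=D_0'T+R^{2w}\big(u_w^\dagger+o(1)\big).
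\]
The form $u_w^\dagger$ is orthogonal to the image of $D_0'$, so $D_R'-D_0'$ is not $o(R^{2w})$. Consider Example \ref{ex} with $U$ stable. Any grading differs from the given one by constants on the two stable summands, so the weights of $a$ and $b$ always add up to $-1$. Hence $w\ge-\frac12$, and the convergence is no faster than $R^{-1}$.
\end{Remark}

\subsection{Higgs bundles outside the nilpotent cone}
The divergence rests on the subharmonicity of norms of flat sections, a standard tool for harmonic bundles \cite{S90}.

\begin{proof}[End of the proof of Theorem \ref{A}]
Suppose that $[D_{R,\hbar}]$ stays in a compact set along a sequence $R\to\infty$. We show that $\Phi$ is nilpotent. All constants below are independent of $R$ in this sequence. Apply (KN) to the variety of representations of $\pi_1(X)$. It shows that, on the universal cover of $X$, there are flat frames $s_1,\dots,s_n$ whose holonomy representations lie in a compact set.

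Let $z$ be a coordinate on the universal cover, and write $R\Phi=\theta\,dz$ and $\xi=\hbar R$. Norms and adjoints now refer to $h_R$, and $\nabla$ is its Chern connection. A flat section $s$ satisfies $\nabla_zs=-\xi^{-1}\theta s$ and $\nabla_{\bar z}s=-\xi\theta^*s$. Since $\nabla_{\bar z}\theta=0$, we get
\begin{align*}
\p_z|s|^2&=-(\xi^{-1}+\bar\xi)\langle\theta s,s\rangle,\\
\p_{\bar z}\p_z|s|^2&=(1+|\xi|^{-2})|\theta s|^2+(1+|\xi|^2)|\theta^*s|^2 .
\end{align*}
We have $|\xi^{-1}+\bar\xi|^2=(1+|\xi|^{-2})+(1+|\xi|^2)$ and $|\langle\theta s,s\rangle|\le|s|\min(|\theta s|,|\theta^*s|)$. Therefore $\log|s|^2$ is subharmonic.

For $1\le k\le n$, apply this to the flat section $s^{(k)}=(s_{i_1}\wedge\dots\wedge s_{i_k})_{i_1<\dots<i_k}$ of a direct sum of copies of $\Lambda^kE$. Fix a compact set $\Omega$ whose translates cover the universal cover, and put
\[
\psi_k=\log|s^{(k)}|^2-\max_\Omega\log|s^{(k)}|^2,\qquad Q_k=\frac{|\theta s^{(k)}|^2+|\theta^*s^{(k)}|^2}{|s^{(k)}|^2}.
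\]
Each deck transformation changes $\psi_k$ by a bounded amount. So the subharmonic functions $\psi_k$ are locally uniformly bounded above, and their maximum on $\Omega$ is zero. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}, they are bounded in $L^1_{\rm loc}$.

Fix a relatively compact disk $\Omega'$. Integrating $Q_ke^{\psi_k}\le\p_{\bar z}\p_ze^{\psi_k}$ against a cutoff function gives $\int_{\Omega'}Q_ke^{\psi_k}\le C$. Since $\log(1+Q_k)\le(1+Q_k)e^{\psi_k}-\psi_k$, we conclude that
\begin{equation}\label{logQ}
\int_{\Omega'}\log(1+Q_k)\le C .
\end{equation}

Next we show that $|\theta|^2\le C\sum_kQ_k$ at every point. A constant unitary change of the frame does not affect $Q_k$. So at a given point we may assume that $s_i=\sigma_ie_i$, with $e_i$ orthonormal and $\sigma_1\ge\dots\ge\sigma_n>0$. Then
\[
\binom nkQ_k\ge|\theta(e_1\wedge\dots\wedge e_k)|^2+|\theta^*(e_1\wedge\dots\wedge e_k)|^2
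\ge\Big|\sum_{i\le k}\theta_{ii}\Big|^2+\sum_{j\le k<i}\big(|\theta_{ij}|^2+|\theta_{ji}|^2\big).
\]
As $k$ varies, this bounds every entry of $\theta$.

Together with \eqref{logQ}, we obtain $\int_{\Omega'}\log(1+|\theta|^2)\le C$. But $|\theta|\ge R\,r(z)$, where $r(z)$ is the spectral radius of $\Phi/dz$. Letting $R\to\infty$ shows that $r=0$ on $\Omega'$. Hence $\Phi$ is nilpotent.
\end{proof}

\begin{Corollary}\label{G}
Theorem \ref{A} holds for polystable $\mathsf G$-Higgs bundles, for every complex semisimple group $\mathsf G$.
\end{Corollary}

\begin{proof}
Embed $\mathsf G$ in $\mathsf{SL}(n,\C)$ so that its maximal compact subgroup is unitary. Harmonic reductions induce harmonic metrics, so the $\mathsf G$-connections $D_{R,\hbar}$ induce the connections \eqref{family}. The $\mathsf G$-connections form a closed affine subspace of the space of all connections. Nilpotence and complete reducibility can be tested in a faithful representation, and the induced map of de Rham moduli spaces is continuous.
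\end{proof}

\subsection{The images of the conformal limits}
By \eqref{hbar}, changing $\hbar$ amounts to precomposing the limits with the $\C^*$-action. This action preserves all the subsets of $\MH$ in Theorems \ref{B} and \ref{C}. So we take $\hbar=1$ and omit it from the notation.

By Theorem \ref{structure} and Corollary \ref{formula}, both limits send a normal form $D_0''+u$ to $D_0+u$. By Lemma \ref{hom}, an isomorphism between two such flat connections is an isomorphism of the Higgs bundles. Hence $\CL_0$ and $\CL_\infty$ are injective.

\begin{Proposition}\label{onto}
The map $\CL_0$ is surjective, and $\CL_0(W^0(p))=W^1(p)$ for every $p$.
\end{Proposition}

\begin{proof}
Let $D$ be a completely reducible flat connection. By \cite[Theorem 2.5]{S10}, it has a Griffiths transverse filtration whose graded object $D_1''$ is a semistable system of Hodge bundles. Split the filtration smoothly, and let $Y_1$ act by $j$ on the $j$-th piece. Then $D-D_1''$ has $Y_1$-weights $\ge1$, its differential part being of weight one.

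Choose a Jordan--H\"older filtration of $D_1''$ by systems of Hodge bundles, and split it smoothly inside the eigenbundles of $Y_1$. Let $Y_2$ act by $-i$ on the $i$-th quotient, and let $D_0''$ be the sum of the quotients. Then $D_1''-D_0''$ has positive $\ad Y_2$-eigenvalues. Each quotient has a harmonic metric for which its Hodge decomposition is orthogonal \cite[Proposition 8.1]{S88}. Let $h_0$ be the sum of these metrics. For small rational $\delta>0$, the triple $(D_0'',h_0,Y_1+\delta Y_2)$ is a graded $\VHS$, and all weights of $D-D_0$ are positive.

By Lemma \ref{gauge}, $D$ is gauge equivalent to $D_0+u$ for a normal form $u$ of sign $1$. By Lemma \ref{sub}, $D_0''+u$ is polystable, and its conformal limit is $[D]$. So $\CL_0$ is surjective.

By \eqref{scale}, $D_0''+u$ and $D_0+u$ have the same limit as $t\to0$. Thus the bijection $\CL_0$ maps each $W^0(p)$ into $W^1(p)$. These sets partition the two moduli spaces, so the inclusions are equalities.
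\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
It remains to show that $\CL_0:W^0(p)\to W^1(p)$ and its inverse are holomorphic. Write $p=[D_0'']$ and use the notation of Section \ref{red}. We need two known results.
\begin{itemize}
\item The set $\{x\in B:u(x)\in S\}$ is the intersection of $B$ with a $G$-invariant affine cone $Z$. The map $x\mapsto[D_0''+u(x)]$ induces a biholomorphism from a neighborhood of $\pi(0)$ in $Z\git G$ onto a neighborhood of $p$ in $\MH$ \cite{Fa}.
\item The space $\MH$ is normal \cite[Part II, Theorem 11.1]{S94}, and $\MHod\to\C$ is \'etale locally a product \cite[Theorem 9.1]{S97}. In particular $\MHod$ is normal.
\end{itemize}

The holomorphic map $(x,\lambda)\mapsto[\nabla^\lambda+u(x)]$ on $(Z\cap B)\times\C$ is constant on the fibers of $\pi$, by Lemma \ref{Seq}. It extends $G$-invariantly to $(Z\cap GB)\times\C$, which is open and saturated by (HM). Invariant holomorphic maps descend to the quotient \cite{Sn}. We obtain a holomorphic germ
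\[
\Psi:(\MH\times\C,(p,0))\to(\MHod,p)
\]
over $\C$, with $\Psi(\cdot,0)=\mathrm{id}$. In a local product chart, $\Psi$ is an endomorphism of the germ $(\MH\times\C,(p,0))$ which is invertible on the Zariski tangent space. It therefore induces a surjective endomorphism of a Noetherian local ring, and such a map is an isomorphism. Hence $\Psi$ is a local biholomorphism.

Let $q\in W^0(p)$. Write it in normal form, after a gauge transformation that identifies the limit and its metric with $(D_0'',h_0)$. For small $t$, the form $\sum t^wu_w$ is a small element of $S$. So \eqref{scale} gives
\begin{equation}\label{Psi}
\Psi(t\cdot q,t)=t\cdot\CL_0(q)\qquad\text{for small }t\neq0.
\end{equation}
Since $\MHod$ is normal, $p$ has an invariant affine open neighborhood \cite{Su}. The points flowing down to $p$ form a closed subvariety of it, with positively graded coordinate ring. So the convergence to $p$ is uniform on compact subsets of $W^0(p)$ and of $W^1(p)$. By \eqref{Psi} and the identity theorem in $t$, near any given point we have
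\[
\CL_0(q)=t^{-1}\cdot\Psi(t\cdot q,t),\qquad \CL_0^{-1}(q')=t^{-1}\cdot\mathrm{pr}_1\Psi^{-1}(t\cdot q')
\]
for one fixed small $t$. Both expressions are holomorphic.
\end{proof}

Finally we turn to the conjugate surface. As observed in \cite{AG} for stable fixed points, if $(D_0'',h_0,Y)$ is a graded $\VHS$ on $X$, then $(D_0',h_0,-Y)$ is a graded $\VHS$ on $\bar X$ with the same flat connection $D_0$. This correspondence is a bijection. For $p=[D_0'']$ we put $\bar p=[D_0']$. Conjugation exchanges the two types of $1$-forms, so a $1$-form of weight $w$ on $X$ has weight $1-w$ on $\bar X$.

\begin{proof}[Proof of Theorem \ref{C}]
Injectivity was shown above. Let $P_\nu$ be the set of classes of completely reducible flat connections $D_0+u$, where $(D_0'',h_0,Y)$ is any graded $\VHS$ with class $p$ and all weights of $u$ on $X$ are $\le-\nu$.

Lemma \ref{gauge} with $\lambda=0$, together with Corollary \ref{formula}, gives $\CL_\infty^X(W^{\infty,\nu}(p))\subset P_\nu$. Lemma \ref{gauge} with $\lambda=1$, together with Lemma \ref{sub} and Corollary \ref{formula}, gives the opposite inclusion. On $\bar X$, the condition defining $P_\nu$ says that all weights are $\ge\nu+1$. The same argument with $\eps=1$ therefore gives $\CL_0^{\bar X}(W^{0,\nu+1}(\bar p))=P_\nu$.

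By Theorem \ref{structure}, $\NC$ is the union of the sets $W^{\infty,\nu}(p)$. The last assertion follows by taking the union over all $p$ and all $\nu>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} N. Alonso-Garcia, \emph{The upward conformal limit}, arXiv:2611.26993.
\bibitem{AR} M. Azam and S. Rayan, \emph{Diffeological non-Abelian Hodge theory: relative harmonic metrics and deformation theory}, arXiv:2607.18989.
\bibitem{Bi} D. Birkes, \emph{Orbits of linear algebraic groups}, Ann. of Math. 93 (1971).
\bibitem{BS} N. Buchdahl and G. Schumacher, \emph{Polystable bundles and representations of their automorphisms}, Complex Manifolds 9 (2022).
\bibitem{CW} B. Collier and R. Wentworth, \emph{Conformal limits and the Bia{\l}ynicki-Birula stratification of the space of $\lambda$-connections}, Adv. Math. 350 (2019).
\bibitem{Do} S. Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985).
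\bibitem{DFK} O. Dumitrescu, L. Fredrickson, G. Kydonakis, R. Mazzeo, M. Mulase and A. Neitzke, \emph{From the Hitchin section to opers through nonabelian Hodge}, J. Differential Geom. 117 (2021).
\bibitem{Fa} Y. Fan, \emph{Construction of the moduli space of Higgs bundles using analytic methods}, Math. Res. Lett. 29 (2022).
\bibitem{Ga} D. Gaiotto, \emph{Opers and TBA}, arXiv:1403.6137.
\bibitem{GOP} P. Gothen, A. Oliveira and R. Pereira, \emph{Zero velocity Lagrangians in the Hitchin system}, arXiv:2609.38548.
\bibitem{Hi} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).
\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.
\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979.
\bibitem{Ki} F. Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. 122 (1985).
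\bibitem{Kw} S.-H. Kwong, \emph{Singular Lagrangians in the Hitchin moduli space and conformal limits}, arXiv:2504.14472.
\bibitem{LMR} M. Losik, P. Michor and A. Rainer, \emph{A generalization of Puiseux's theorem and lifting curves over invariants}, Rev. Mat. Complut. 25 (2012).
\bibitem{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).
\bibitem{Mu} D. Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977).
\bibitem{Ni} N. Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc. London Math. Soc. 62 (1991).
\bibitem{S88} C. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988).
\bibitem{S90} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990).
\bibitem{S92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).
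\bibitem{S94} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I, II}, Publ. Math. IH\'ES 79 and 80 (1994).
\bibitem{S97} C. Simpson, \emph{The Hodge filtration on nonabelian cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997).
\bibitem{S10} C. Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection}, Contemp. Math. 522 (2010).
\bibitem{Sn} D. Snow, \emph{Reductive group actions on Stein spaces}, Math. Ann. 259 (1982).
\bibitem{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974).
\end{thebibliography}

\end{document}
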